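# Computing Vector-valued Modular Forms in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm that computes exact Fourier expansions of a basis of $M_k(\rho)$, for every representation $\rho$ with congruence kernel and every fixed integral or half-integral weight $k\ge2$, and we prove a bound on its bit complexity. For monomial and Weil representations the running time is almost linear in the size of the output. This covers the cusp expansions of modular forms on every congruence subgroup. For $S_k(\Gamma_0(N))$ up to the Sturm bound the cost is $N^{2+\epsilon}$, compared with $N^{3+\epsilon}$ for modular symbols and the trace formula.

*Holomorphic modular forms ▪ Fourier expansions ▪ time complexity. MSC: 11F30; 11F11, 11F67, 11Y16.*

A space of modular forms of fixed weight for a representation of dimension $D$ typically has dimension of order $D$. A basis up to the Sturm bound therefore consists of about $D^2$ numbers. The known general algorithms need much more time than it takes to write these numbers down.

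Magnusson and Raum [MR] gave an algorithm for arbitrary representations with congruence kernel, motivated by non-split Cartan curves, Jacobi forms and Moonshine. Its running time is dominated by the computation of invariants in a triple tensor product, which they estimate heuristically at $O(N^{3+\epsilon}D^2)$ field operations in level $N$. They ask for algorithms that avoid this step. We give one that needs no row reduction either, and whose running time is almost optimal in these applications.

We first describe the input. A *congruence type* is a representation $\rho$ of $\mathrm{SL}_2(\mathbb Z)$ on $V=\mathbb C^D$ that is trivial on $\Gamma(N)$, with $N$ given in factored form. Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We assume the following.

- The matrix $\rho(T)$ is diagonal.
- For a multiple $M$ of $N$ and a positive integer $H$, the entries of $H\rho(S)$ lie in $\mathbb Z[\zeta_M]$, and their conjugates are bounded by $H^2$.
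- For $t\ge\log(2DHM)$, a vector with $t$-bit entries can be multiplied by any Galois conjugate of $\rho(S)$, with error $2^{-t}$, in $\mathsf C\,t^{O(1)}$ bit operations. Here $\mathsf C\ge D$.

An expansion to *precision* $P$ contains the terms $q^x$ with $x<P$. A second parameter $b$ controls the numerical error and the failure probability. We call a quantity *small* if it is $O_{k,\epsilon}\big((DHMP)^\epsilon\, b^{O(1)}\big)$ for every $\epsilon>0$, and we write $x\lesssim y$ if $x/y$ is small.

**Theorem A.** *Fix $k\in\frac12\mathbb Z$ with $k\ge2$. Given a congruence type $\rho$ and positive integers $P$ and $b$, a randomized algorithm selects $\dim M_k(\rho)$ elements of $M_k(\rho)$ with Fourier coefficients in $\mathbb Z[\zeta_M]^D$. They form a basis with probability at least $1-2^{-b}$. The algorithm computes their expansions to precision $P$*

1. *in any one complex embedding, with error $2^{-b}$, in $\lesssim\mathsf CDP$ bit operations;*
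2. *exactly, in $\lesssim M\mathsf CDP$ bit operations.*

In half-integral weight $\rho$ is a representation of the metaplectic group, and $M$ is enlarged by a factor depending only on $k$.

We have $\mathsf C\lesssim D$ for Weil representations, where $\rho(S)$ is a discrete Fourier transform. The same holds for monomial representations whose nonzero entries are roots of unity, since Fourier transforms along the cycles of $T$ diagonalize $\rho(T)$. It also holds for a tensor product of two such types. In these cases the two bounds are $D^2P$ and $MD^2P$. If $\dim M_k(\rho)\asymp D$, this is the size of the densely written output, up to a small factor.

For an arbitrary dense matrix $\rho(S)$, the proof shows that $\mathsf CD$ may be replaced by $D^\kappa$, where $\kappa$ is the exponent of matrix multiplication. In the classical case the factor $M$ can be avoided.

**Corollary B.** *Fix an integer $k\ge2$. Given a Dirichlet character $\chi$ modulo $N$ and $P\ge N$, a randomized algorithm computes the first $P$ coefficients of a basis of $S_k(\Gamma_0(N),\chi)$, exactly and in $\mathbb Z[\chi]$. It fails with probability at most $2^{-b}$ and takes $O_{k,\epsilon}\big([\mathbb Q(\chi):\mathbb Q]\,(NP)^{1+\epsilon}\,b^{O(1)}\big)$ bit operations.*

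To explain the method, suppose that all constituents of $\rho$ have exact level $N$. We construct about $D/N$ random modular forms with algebraic coefficients of small height, which we call seeds. We expand each of them to precision about $NP$ and apply the Hecke operators $T_n$ with $n\le N^{1+\epsilon}$. Two facts have to be proved. First, these few operators suffice, by a Sturm bound for coefficients of index prime to the level. Second, a seed can be computed with only $N^{1+\epsilon}$ multiplications by $\rho(S)$. Its defining formula is too long for this, so we evaluate it analytically, by inverting the Eichler–Shimura isomorphism with a transfer operator.

Several ingredients have a history. Generating a space by Hecke operators from one form underlies the method of Belabas and Cohen [BC]. Our seeds are a vector-valued version of the coefficient formulas of Manin [Man] and Merel [Me1], which Borisov and Gunnells [BG] connected with products of Eisenstein series. The relation between Manin symbols and twisted central values that we use in weight $2$ is in the spirit of [Me2]. Sampling on a low horocycle is Hejhal's method [Hej]. The transfer operator is Mayer's [May], and uniform gaps for its congruence twists go back to Bourgain, Gamburd and Sarnak [BGS]. The final compression step follows Kaltofen and Saunders [KS].

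Section 2 states the algorithm and proves its correctness, using results from Section 3. Section 4 bounds its running time. The weight is integral until Section 5, which treats half-integral weights and Corollary B. Section 6 compares the result with other algorithms.

## 1 Preliminaries

### 1.1 Vector-valued modular forms

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $G_N=\mathrm{SL}_2(\mathbb Z/N)$ and $R=(\mathbb Z/N)^\times$. Let $\omega(N)$ be the number of prime factors of $N$.

One row operation makes the upper left entry of an element of $G_N$ a unit. So every element is an easily found product of boundedly many factors $S$ and $T^j$. Hence all $\rho(\gamma)$ have a common denominator $H^{O(1)}$. Averaging the Euclidean norm gives an invariant norm $|\cdot|$ on $V$ that differs from it by a factor $(2DH)^{O(1)}$.

Let $V_m$ be the eigenspace of $\rho(T)$ for $e(m/N)$, and $\Pi_m$ the projection onto it. A form $F\in M_k(\rho)$ satisfies $F|_k\gamma=\rho(\gamma)F$ and has an expansion
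$$F=\sum_{m\ge0}c(F;m)\,q^{m/N}=q^{\alpha}\sum_{j\ge0}F_j\,q^j,\qquad c(F;m)\in V_m .$$
Here $\alpha$ is a diagonal matrix with entries in $[0,1)$, and each vector $F_j$ stores $N$ consecutive coefficients. Let $\|F\|$ be the supremum of $|F|$ on $\operatorname{Im}\tau\ge\sqrt3/2$. Reduction to the fundamental domain gives
$$|F(x+iy)|\le\max(1,y^{-k})\,\|F\|,\qquad |F_j|\ll(j+1)^k\,\|F\| .\tag{1.1}$$

We call $\rho$ *primitive* of level $N$ if $\rho(-1)=(-1)^k$ and every irreducible constituent has exact level $N$. The next result is proved in Section 3.2.

**Proposition 1.1.** *There is a constant $C_k$ with the following property. Let $\rho$ be primitive of level $N>1$, and put $B_N=C_k^{\omega(N)}N$. If $F\in M_k(\rho)$ and $c(F;m)=0$ for all $m\le B_N$ prime to $N$, then $F=0$.*

From here to the end of Section 2.2, $\rho$ is primitive of level $N>1$. In particular it has no nonzero invariant vector.

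### 1.2 Hecke operators

For $r,a\in R$ put
$$\delta_r=\operatorname{diag}(1,r),\qquad \rho_r(\gamma)=\rho(\delta_r\gamma\delta_r^{-1}),\qquad \langle a\rangle=\rho(\operatorname{diag}(a^{-1},a)).$$
The type $\rho_r$ is again primitive, and $c(F;m)\in V_{mr}$ for $F\in M_k(\rho_r)$. The operator $\langle a\rangle$ maps $V_m$ onto $V_{ma^2}$ and $M_k(\rho_r)$ onto $M_k(\rho_{ra^2})$.

For $n$ prime to $N$, the Hecke operators $T_n$ on $M_k(\Gamma(N))$ are simultaneously diagonalizable together with the diamond operators. They satisfy
$$(T_nf)|_k\gamma=T_n\big(f|_k\,\delta_n\gamma\delta_n^{-1}\big),\qquad\gamma\in G_N.\tag{1.2}$$
Applied to each component, they give maps $T_n:M_k(\rho_r)\to M_k(\rho_{rn})$ with
$$c(T_nF;m)=\sum_{a\mid(m,n)}a^{k-1}\langle a\rangle\,c(F;mn/a^2).\tag{1.3}$$

So $\mathcal M=\bigoplus_{r\in R}M_k(\rho_r)$ is a graded module over the commutative $R$-graded algebra $\mathbb T$ generated by the $T_n$ and the $\langle a\rangle$. All elements of $\mathbb T$ act diagonalizably. We call the joint eigenspaces of the elements of degree $1$ *blocks*. They are graded submodules.

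**Lemma 1.2.** *On each block, a homogeneous element of $\mathbb T$ is zero or invertible. There is a nondegenerate bilinear form on $\mathcal M$ that pairs degree $r$ with degree $r^{-1}$ and for which $\mathbb T$ is self-adjoint. The same holds for the submodule of cusp forms.*

*Proof.* If $t$ is homogeneous, then $t^{|R|}$ is a scalar on each block. Since $t$ is diagonalizable, the first claim follows.

It also follows that homogeneous elements of equal degree are proportional on a block. So the image of $\mathbb T$ has one-dimensional pieces, indexed by a subgroup of $R$. This subgroup contains the squares, because of the $\langle a\rangle$. The block is a direct sum of free modules of rank one over this image, with homogeneous generators.

On a summand with generator $g$ of degree $r$, pair $tg$ with $t'g$ by taking the component of $tt'$ in degree $r^{-2}$. The orthogonal sum of these forms has the required properties. ∎

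Fix a set $\mathcal U$ of representatives of $R$ modulo squares, so that $|\mathcal U|\le2^{\omega(N)+1}$. For each $r\in R$ choose $u(r)\in\mathcal U$ and $a(r)\in R$ with $r\,u(r)\,a(r)^2=1$.

### 1.3 Eisenstein series

Let $v\in V_0$. Put $\varphi(c,d)=\rho(\gamma)^{-1}v$ if $\gamma\in G_N$ has bottom row $(c,d)$, and $\varphi(c,d)=0$ if there is no such $\gamma$. Put $\hat\varphi(c,n)=\sum_{d\bmod N}e(nd/N)\varphi(c,d)$. By the Lipschitz formula, a nonzero multiple of $\sum_{c,d}\varphi(c,d)(c\tau+d)^{-k}$ equals
$$E_v=-\frac{N^{k-1}}{2k}\sum_{n=1}^N\mathrm B_k\Big(\frac nN\Big)\hat\varphi(0,n)+\sum_{c,n\ge1}n^{k-1}\hat\varphi(c,n)\,q^{cn/N}\in M_k(\rho),\tag{1.4}$$
where $\mathrm B_k$ is the Bernoulli polynomial. For $k=2$ we use Hecke summation. The non-holomorphic term is then an invariant vector divided by $y$, so it vanishes.

The constant term of $E_v$ is a fixed nonzero multiple of $\sum_{t\ge1,\,(t,N)=1}t^{-k}\langle t\rangle^{-1}v$. By its Euler product, this operator is invertible on $V_0$. Hence $M_k(\rho)=S_k(\rho)\oplus\{E_v:v\in V_0\}$.

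### 1.4 Period polynomials

Let $\mathcal V$ be the space of $V$-valued polynomials of degree at most $k-2$, and write $h\|\gamma=\rho(\gamma)^{-1}h|_{2-k}\gamma$. Given $F^+\in S_k(\rho)$, $F^-\in S_k(\rho_{-1})$ and $h_0\in V_0$, put $h_{\pm m}=m^{1-k}c(F^\pm;m)\in V_{\pm m}$ for $m\ge1$. The Eichler integrals
$$h^+(\tau)=\sum_{m\ge0}h_m\,e(m\tau/N),\qquad h^-(\tau)=\sum_{m<0}h_m\,e(m\tau/N)$$
are holomorphic on the upper and lower half plane respectively. They define a cocycle $\gamma\mapsto\sum_\pm(h^\pm-h^\pm\|\gamma)$ with values in $\mathcal V$ that vanishes at $T$. Its value $\phi$ at $S$ is a *period polynomial*.

By the Eichler–Shimura isomorphism [Shi, Chapter 8], applied to $\Gamma(N)$ and restricted to invariants, the pairs $(F^+,F^-)$ correspond bijectively to parabolic cohomology classes. The $T$-invariants of $\mathcal V$ are the constants in $V_0$. So every cocycle that vanishes at $T$ comes from a triple $(F^+,F^-,h_0)$.

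**Lemma 1.3.** *There is an explicit linear map $A\mapsto\phi_A$ from $\mathcal V$ to period polynomials such that every pair $(F^+,F^-)$ occurs.*

*Proof.* The group $\mathrm{PSL}_2(\mathbb Z)$ is the free product of the finite groups generated by $S$ and $TS$. So every $A=\sum A_i\tau^i$ defines a cocycle with values $0$ at $TS$ and $A-A\|S$ at $S$, and every cohomology class arises in this way. The value at $T$ is also $A-A\|S$. It has the form $w-w\|T$ if and only if
$$\partial A:=\Pi_0\big(A_{k-2}-\rho(S)^{-1}A_0\big)=0 .$$

We first project onto $\ker\partial$. For $k>2$ replace $A$ by $A-\tau^{k-2}\partial A$. For $k=2$ replace it by $A-(1-Z)^{-1}\partial A$, where $Z=\Pi_0\rho(S)\Pi_0$. By Lemma 3.1, $Z$ is annihilated by $f(x)=x^2\prod_{1<t\mid N^2}(tx^2-1)$. Thus $f(1)(1-Z)^{-1}$ is an integer polynomial in $Z$ of degree less than $\deg f$.

Now solve $w-w\|T=A-A\|S$ with $\Pi_0w(0)=0$, one coordinate at a time. Put $\phi_A=(A-w)-(A-w)\|S$. ∎

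At a rational point $x$, let $h(x)$ be the sum of the limits of $h^+$ and $h^-$ along geodesics ending at $x$. For $k>2$ put $h_\phi=h$. For $k=2$ put $h_\phi=h-\psi$, where $\psi(\gamma\infty)=\rho(\gamma)h_0$. In both cases, passing to the limit in the cocycle relation gives
$$h_\phi(0)=\phi(0),\quad h_\phi(x+1)=\rho(T)h_\phi(x),\quad h_\phi(x)=\phi(x)+x^{k-2}\rho(S)^{-1}h_\phi(-1/x)\quad(x\ne0).\tag{1.5}$$
By the Euclidean algorithm, $m^{k-2}h_\phi(j/m)$ is an integer combination of $O(\log2m)$ vectors $\rho(\gamma)\phi_i$, where the $\phi_i$ are the coefficients of $\phi$.

## 2 Main algorithm

### 2.1 Algebraic Fourier coefficients

An algebraic period polynomial does not give $F^\pm$ algebraic coefficients. We correct this by applying a critical $L$-value, viewed as an operator.

For $r\in R$ let $L_r$ be the value at $s=k-1$ of $\sum_{n\equiv r\ (N)}T_n\,n^{-s}$, acting on cusp forms. The series is a combination of twisted $L$-functions, so it has an entire continuation. The operator $L_r$ acts as an element of $\mathbb T$ of degree $r$.

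For a function $g:\mathbb Q\to V$ of period $N$, define the formal series
$$\Lambda_r(g)=\sum_{\substack{a,m\ge1\\(a,N)=1}}\langle a\rangle\,\frac{m^{k-2}}N\sum_{j\bmod mN}e\Big(-\frac{r\bar aj}N\Big)\,g\Big(\frac jm\Big)\,q^{am/N},\tag{2.1}$$
where $\bar a$ is the inverse of $a$ modulo $N$. Let $\ell$ be the least prime not dividing $N$, so that $\ell\ll\log2N$. Put
$$\tilde L_r=L_r-T_\ell L_{r/\ell}+\ell^{k-1}\langle\ell\rangle L_{r/\ell^2},$$
and define $\tilde\Lambda_r$ in the same way, using (1.3).

**Proposition 2.1.** *We have $\tilde\Lambda_r(h_\phi)=\tilde L_rF^++\tilde L_{-r}F^-\in S_k(\rho_r)$.*

*Proof.* All Dirichlet series below are evaluated by analytic continuation. By (1.3),
$$L_rF=\sum_{\substack{a,m\ge1\\(a,N)=1}}\langle a\rangle\sum_{d\equiv r\bar a}c(F;md)\,d^{1-k}\,q^{am/N}.$$
The Mellin transform along the vertical line through $x$ shows that $h(x)=\sum_nh_n\,e(nx/N)$ in the same sense. The sum over $j$ in (2.1) selects the indices $n=md$ with $d\equiv r\bar a\pmod N$, and $d\ne0$ because $N>1$. Therefore
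$$\Lambda_r(h)=L_rF^++L_{-r}F^- .\tag{2.2}$$

It remains to show that $\tilde\Lambda_r(\psi)=0$ for $k=2$. The value $\psi(p/c)$ at a reduced fraction depends only on $(p,c)$ modulo $N$. Denote it by $\psi(p,c)$, and put $\psi(p,c)=0$ if $\gcd(p,c,N)>1$. Let
$$\Phi(c,n)=\frac1N\sum_{p\bmod N}e(-np/N)\,\psi(p,c),\qquad\text{so that}\quad\langle a\rangle\Phi(c,n)=\Phi(ac,an).$$

In (2.1) write $j=np$ and $m=nc'$ with $(p,c')=1$. Each admissible class of $p$ modulo $N$ has $\xi(c')=c'\prod(1-1/l)$ lifts modulo $c'N$ that are prime to $c'$. Here the product runs over the primes $l\mid c'$ with $l\nmid N$. The sum of $\xi(c')$ over all factorizations $c=ac'$ with $(a,N)=1$ equals $c$. Hence
$$\Lambda_r(\psi)=\sum_{c,n\ge1}c\,\Phi(c,rn)\,q^{cn/N}.$$
In the coefficient of index $m\ell$, apply inclusion–exclusion to the conditions $\ell\mid n$ and $\ell\mid c$. Together with (1.3) this gives $T_\ell\Lambda_r(\psi)=\Lambda_{r\ell}(\psi)+\ell\langle\ell\rangle\Lambda_{r/\ell}(\psi)$, which is the claim. ∎

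**Proposition 2.2.** *No nonzero cusp form is annihilated by all $\tilde L_r$.*

*Proof.* The operators act on components and commute with the Hecke operators. So it suffices to consider a Hecke eigenform $f\in S_k(\Gamma(N))$ in their common kernel. Let $\lambda(n)$ be its eigenvalues. For a character $\chi$ modulo $N$, put $L(\lambda\chi,s)=\sum_{(n,N)=1}\lambda(n)\chi(n)n^{-s}$.

The operator $\sum_r\chi(r)\tilde L_r$ multiplies $f$ by $(1-z_1)(1-z_2)L(\lambda\chi,k-1)$, where $|z_i|=\ell^{(k-1)/2}$ by Deligne's theorem [Del]. So $L(\lambda\chi,k-1)=0$ for all $\chi$. For $k\ge3$ this is impossible, since these $L$-functions have no zeros with $\operatorname{Re}s\ge(k+1)/2$ [JS].

Let $k=2$ and $\gamma\in G_N$. By (1.2), the forms $f_r=f|_2\,\delta_r^{-1}\gamma\delta_r$ satisfy $T_nf_r=\lambda(n)f_{rn}$. So $f|_2\gamma$ is a combination of the forms $g=\sum_r\bar\chi(r)f_r$, which have eigenvalues $\lambda\chi$. For such a form,
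$$\sum_mc(g;m)m^{-s}=L(\lambda\chi,s)\sum_{m\mid N^\infty}c(g;m)m^{-s}.$$
The last sum converges for $\operatorname{Re}s>1/2$ by Deligne's bound, so the left side vanishes at $s=1$. Thus $\int_0^{i\infty}(f|_2\gamma)\,d\tau=0$ for every $\gamma$. The paths from $\gamma0$ to $\gamma\infty$ generate the homology of $X(N)$, and so $f=0$. ∎

A *seed* of type $\rho$ is a form
$$G=E_{\Pi_0v}+\sum_{r\in R}y_r\,\langle a(r)\rangle\,\tilde\Lambda_r\big(h_{\phi_{u(r)}}\big).\tag{2.3}$$
Its parameters are $v\in V$, numbers $y_r$, and polynomials $A_u\in\mathcal V$ for $u\in\mathcal U$. Here $\phi_u$ is the period polynomial of type $\rho_u$ that Lemma 1.3 attaches to $A_u$. The form $G$ lies in $M_k(\rho)$ and is a polynomial of degree at most two in its parameters.

**Corollary 2.3.** *Every element of $M_k(\rho)$ is a seed for suitable complex parameters.*

*Proof.* The operator $t_u=\sum_{u(r)=u}y_r\langle a(r)\rangle\tilde L_r$ is homogeneous of degree $u^{-1}$. By Proposition 2.2, for generic $y$ every block of cusp forms has some $t_u$ that is nonzero on it. By Lemma 1.2, this $t_u$ maps the part of degree $u$ of the block onto its part of degree $1$. Now apply Lemma 1.3 and Proposition 2.1 with $F^-=0$, and use Section 1.3 for the Eisenstein part. ∎

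### 2.2 Spanning sets

The spaces $V_r$, $r\in R$, have equal dimension within each square class. So each has dimension at most
$$s_N=\big\lfloor D\,|\mathcal U|/|R|\big\rfloor,\qquad\text{and}\qquad s_NB_N\lesssim D.\tag{2.4}$$
This remains true if $D$ is only an upper bound for $\dim V$.

**Theorem 2.4.** *There are forms $G_{i,u}\in M_k(\rho_u)$, for $1\le i\le s_N$ and $u\in\mathcal U$, such that the forms*
$$\langle a(m)\rangle\,T_m\,G_{i,u(m)},\qquad1\le i\le s_N,\quad m\le B_N,\quad(m,N)=1,\tag{2.5}$$
*span $M_k(\rho)$. The same holds for cusp forms.*

*Proof.* Let $\lambda_{i,u}$, $1\le i\le s_N$, span the dual of $V_{1/u}$. Using the bilinear form of Lemma 1.2, let $G_{i,u}$ represent the functional $F'\mapsto\lambda_{i,u}(c(F';1))$ on $M_k(\rho_{1/u})$.

Suppose that $F\in M_k(\rho)$ is orthogonal to all forms (2.5). By self-adjointness,
$$0=c\big(\langle a(m)\rangle T_mF;1\big)=\langle a(m)\rangle\,c(F;m)$$
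for all $m\le B_N$ prime to $N$. Proposition 1.1 gives $F=0$. ∎

### 2.3 Statement of the algorithm

Now let $\rho$ be any congruence type. For $n\mid N$ let $V(n)$ be the sum of the irreducible subrepresentations of exact level $n$ on which $-1$ acts as $(-1)^k$. Let $e_n$ be the equivariant projection onto it. Then $M_k(\rho)=\bigoplus_nM_k(V(n))$. We never compute a basis of $V(n)$, but store its elements as vectors in $V$.

The number $\mathfrak m=\dim M_k(\rho)$ is $O_k(D)$. For $k\ge2$ the Riemann–Roch formula expresses it through the eigenvalue multiplicities of $S$, $ST$ and $T$ on the subspace where the center acts as the weight requires [Bor]. Below, random integers are uniform in $[1,3\cdot2^b\mathfrak m]$.

**Algorithm 1.**

1. Compute $\mathfrak m$, and stop if it is zero.
2. Start a list with the forms $f\cdot e_1v$. Here $f$ runs through the monomials of weight $k$ in the level one Eisenstein series of weights $4$ and $6$, and $v$ through the standard basis of $V$.
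3. For each $n\mid N$ with $n>1$ and $s_n>0$, work with the primitive type $V(n)$ of level $n$. Draw independent seeds $G_{i,u}$ for its twists by $u\in\mathcal U$. Their scalar parameters are random integers, and their vector parameters are images of random integer vectors under $e_n$. Append the forms (2.5) to the list.
4. Let $\Psi_1,\Psi_2,\dots$ be the list. Draw random integers $t_2,t_3,\dots$ and output $\sum_jt_{i+j}\Psi_j$ for $1\le i\le\mathfrak m$, multiplied by a common denominator of their coefficients.

**Theorem 2.5.** *The output lies in $M_k(\rho)$, and it is a basis with probability at least $1-2^{-b}$.*

*Proof.* The determinant of the output with respect to a fixed basis is a polynomial of degree at most $3\mathfrak m$ in the random integers. By Corollary 2.3 and Theorem 2.4, the list spans $M_k(\rho)$ for some complex values of the parameters in step 3.

The maximal minors of the matrix $(t_{i+j})$ are linearly independent polynomials. Indeed, the minor with columns $j_1<j_2<\cdots$ has lexicographic leading monomial $\prod_it_{i+j_i}$, which determines these columns. By the Cauchy–Binet formula the determinant is therefore a nonzero polynomial. The Schwartz–Zippel lemma finishes the proof. ∎

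## 3 Decompositions

### 3.1 Decomposition by level

**Lemma 3.1.** *For any representation $\rho$ of $G_N$, the nonzero eigenvalues of the self-adjoint operator $\Xi=\Pi_0\rho(S)^{-1}\Pi_0\rho(S)\Pi_0$ have the form $1/t$ with $t\mid N^2$. The eigenspace for $1$ is the space of invariants.*

*Proof.* It suffices to treat the regular representation and $N=p^e$. The image of $\Pi_0$ is the space of functions on primitive row vectors modulo $N$. The entry of $N^2\Xi$ at $(x,x')$ counts the vectors $y$ with $\det(y,x)=\det(y,x')=1$. For $x=(0,1)$ and $x'=(c,d)$ this is the number of solutions $t$ of $tc\equiv d-1$, which equals
$$\sum_{j=0}^ep^j\,\big[\,p^j\mid c,\ p^j\mid d-1\,\big]-\sum_{j=1}^ep^{j-1}\,\big[\,p^j\mid c,\ p^{j-1}\mid d-1\,\big].$$
The brackets are the indicator functions of $\Gamma_1(p^j)$ and of $\Gamma_0(p^j)\cap\Gamma_1(p^{j-1})$. Let $I_j$ and $I_j'$ be the projections onto the invariants of these groups. They form a chain $I_0\le I_1'\le I_1\le I_2'\le\cdots$. Inserting the orders of the groups gives
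$$\Xi=I_0+p^{-2}(I_1'-I_0)+\sum_{j=1}^ep^{-j}(I_j-I_j').\qquad∎$$

By a *vector operation* we mean a multiplication by $\rho(S)$, or a step that takes $O(1)$ arithmetic operations in each coordinate of $V$. Applying any $\rho_r(\gamma)$ takes $O(1)$ vector operations.

**Proposition 3.2.** *The projection onto the invariants of $\Gamma(n)$, and the projection $e_n$, can be applied in a small number of vector operations.*

*Proof.* By Möbius inversion and the Chinese remainder theorem, it suffices to project onto the invariants of the kernel $\mathcal K_j$ of $G_{p^e}\to G_{p^j}$. For $j=0$ this projection is a polynomial of degree $O(e)$ in $\Xi$, by Lemma 3.1.

Let $j\ge1$. The three nilpotent matrices $\left(\begin{smallmatrix}-xy&x^2\\-y^2&xy\end{smallmatrix}\right)$ attached to three distinct points $(x:y)$ of $\mathbb P^1(\mathbb F_p)$ form a basis of $\mathfrak{sl}_2(\mathbb F_p)$. The quotient $\mathcal K_i/\mathcal K_{i+1}\cong\mathfrak{sl}_2(\mathbb F_p)$ is central in $\mathcal K_1/\mathcal K_{i+1}$. By successive approximation and counting, each element of $\mathcal K_j$ is therefore a unique ordered product of elements of three fixed conjugates of $\langle T^{p^j}\rangle$. So the projection is the product of three conjugates of a coordinate projection. ∎

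### 3.2 Coefficients of index prime to the level

Let $\rho$ be primitive of level $N>1$. Put $\Pi=\sum_{m\in R}\Pi_m$ and $\omega=\omega(N)$.

**Lemma 3.3.** *There is an absolute constant $C$ such that for every $v\in V$ some $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with bottom row in $[1,C^\omega]^2$ satisfies $|\Pi\rho(\gamma)v|\ge C^{-\omega}|v|$.*

*Proof.* We have $\Pi=\prod_{p\mid N}(1-Q_p)$, where $Q_p$ projects onto the invariants of $T^{N/p}$. The projection $\rho(\gamma)^{-1}Q_p\rho(\gamma)$ depends only on the point $x\in\mathbb P^1(\mathbb F_p)$ given by the bottom row of $\gamma$. Call it $Q_{p,x}$. Projections belonging to different primes commute.

Let $(w_x)$ be a probability distribution on $\mathbb P^1(\mathbb F_p)$ with all $w_x\le\delta$. We claim that
$$\Big\|\sum_xw_xQ_{p,x}\Big\|\le\max\big\{2\delta,\ (1-p^{-1/2})\delta+p^{-1/2}\big\}.\tag{3.1}$$
If $p^2\mid N$, the $Q_{p,x}$ commute. The product of any three of them projects onto the invariants of $\Gamma(N/p)$, so it is zero. This gives the bound $2\delta$. If $p\,\|\,N$, Lemma 3.1 for $G_p$ gives $\|Q_{p,x}Q_{p,x'}\|\le p^{-1/2}$ for $x\ne x'$. The left side of (3.1) is the norm of the block Gram matrix $(\sqrt{w_xw_{x'}}\,Q_{p,x}Q_{p,x'})$, and the second bound follows.

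In particular, the uniform average $\bar Q_p$ of the $Q_{p,x}$ has norm at most $(1+\sqrt p)/(1+p)\le\min(5/6,\,2/\sqrt p)$. For squarefree $f\mid N$ put $\bar Q_f=\prod_{p\mid f}\bar Q_p$.

Choose the bottom row of $\gamma$ uniformly among the coprime pairs in $[1,J]^2$. Each point of $\mathbb P^1(\mathbb F_p)$ has probability $O(1/p+1/J)$. By Möbius inversion, the number of coprime pairs in a primitive class modulo $f$ is independent of the class, up to $O(J\log J)$. Let $Y_f$ be the expectation of $\prod_{p\mid f}Q_{p,x}$. For $f\le J^{1/4}$ we conclude that $\|Y_f-\bar Q_f\|\ll J^{-1/4}$.

If $f>J^{1/4}$, then $f$ has a divisor $f'$ that is a prime larger than $J^{1/8}$ or lies in $(J^{1/8},J^{1/4}]$. By (3.1) in the first case and the previous estimate in the second, $\|Y_{f'}\|\ll2^\omega J^{-1/16}$. We have $0\le Y_f\le Y_{f'}$ and $\|\bar Q_f\|\le2^\omega J^{-1/8}$. So $\|Y_f-\bar Q_f\|\ll2^\omega J^{-1/16}$ for every $f$.

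The expectation of $\rho(\gamma)^{-1}\Pi\rho(\gamma)$ is therefore
$$\sum_f\mu(f)Y_f=\prod_{p\mid N}(1-\bar Q_p)+O(4^\omega J^{-1/16}).$$
The product is at least $6^{-\omega}$. Taking $J=C^\omega$ with $C$ large proves the lemma. ∎

*Proof of Proposition 1.1.* By the maximum principle, $|F(\tau_0)|=\|F\|$ for some $\tau_0$ with $\operatorname{Im}\tau_0=\sqrt3/2$ and $|\operatorname{Re}\tau_0|\le1/2$. Apply Lemma 3.3 to $v=F(\tau_0)$. The point $\gamma\tau_0$ has imaginary part $y\gg C^{-2\omega}$, and $|\Pi F(\gamma\tau_0)|\gg_kC^{-\omega}\|F\|$.

On the other hand, the hypothesis and (1.1) give
$$|\Pi F(\gamma\tau_0)|\ll_k\|F\|\sum_{j\ge C_k^\omega-1}(j+1)^ke^{-2\pi jy}.$$
If $C_k$ is large enough, the two bounds force $\|F\|=0$. ∎

## 4 Time complexity

We work in fixed point arithmetic. Every procedure below is linear in its vector inputs. Its vector operations fall into a small number of rounds, each consisting of independent operations and having norm $2^{\text{small}}$. A small number of bits therefore suffices to control rounding errors, and a vector operation costs $\lesssim\mathsf C$ bit operations. Truncation errors are estimated in the proofs.

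A *short expansion* of a form $F$ with $\|F\|\le2^{\text{small}}$ is an expansion to a prescribed small precision $J$ with error $2^{-J}$. Each procedure delivers any prescribed small $J$ when its input is supplied with a suitable small $J'$. Only boundedly many procedures are composed. In Sections 4.1–4.3 the type is primitive of level $N>1$.

### 4.1 Fourier expansions of high precision

**Lemma 4.1.** *From a short expansion of $F$, we can compute all $T_nF$ with $n\le B$ and $(n,N)=1$ to precision $P$ in $\lesssim B^{1+\epsilon}P$ vector operations.*

*Proof.* Put $P'=BP$ and $Q=P'J$. Evaluate $q^{-\alpha}F$ at the points $t/Q+i/P'$, $0\le t<Q$, by moving each point to the fundamental domain and summing $J$ terms there. A fast Fourier transform then gives
$$\sum_{j'\equiv j\ (Q)}F_{j'}\,e^{-2\pi j'/P'},\qquad0\le j<P'.$$
By (1.1), the truncation error and the terms with $j'>j$ are $O(P'^{O(1)}e^{-J}\|F\|)$. So a small $J$ gives $F$ to precision $P'$.

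In (1.3), the term of a divisor $a$ of $n$ is obtained by selecting coefficients in each coordinate and applying $\langle a\rangle$ to at most $P$ vectors. Summing over $n$ and $a$ gives the bound. ∎

By (1.1) and the coset description of $T_n$, we also have $\|T_nF\|\ll n^{O(1)}\|F\|$.

### 4.2 Inverting the Eichler–Shimura isomorphism

Let $\Omega=\{z:|z-1|<3/2\}$. Each map $z\mapsto1/(z+n)$, $n\ge1$, sends $\Omega$ into the disc $|z-1|\le1$. Let $\mathcal A$ be the set of matrices
$$\gamma_{n,n'}=\begin{pmatrix}1&0\\n&1\end{pmatrix}\begin{pmatrix}1&n'\\0&1\end{pmatrix},\qquad n,n'\ge1,$$
which act as compositions of two such maps. They send $\Omega$ into the disc $|z-\frac12|\le\frac12$. For a bounded holomorphic function $f$ on $\Omega$ with values in row vectors, put
$$\mathcal Lf=\sum_{\gamma\in\mathcal A}(f|_k\gamma)\,\rho(\gamma).$$

**Lemma 4.2.** *We have $\sup_\Omega|\mathcal L^tf|\ll\theta^t\sup_\Omega|f|$, where $\theta<1$ and the implied constant depend only on $k$.*

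*Proof.* A product $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathcal A^t$ has $0<a\le b$, $0<c\le d$ and $d\ge2^t$. So $|cz+d|\ge d/2$ on $\Omega$. The intervals $\gamma[0,1]\subset[0,1]$ have disjoint interiors and length at least $1/(2d^2)$, whence $\sum_\gamma d^{-2}\le2$. Thus $\mathcal L^t$ has norm $O(2^{-t(k-2)})$. This settles $k>2$ and gives a uniform bound for $k=2$.

Let $k=2$. On $[0,1]$ conjugate $\mathcal L$ by the Gauss density $1/(1+x)$. The resulting operator $\mathcal P$ satisfies
$$\mathcal P^tf(x)=\sum_{\gamma\in\mathcal A^t}p_\gamma(x)f(\gamma x)\rho(\gamma),\qquad p_\gamma(x)=\frac{1+x}{(cx+d)\big((a+c)x+b+d\big)}.$$
Here $\sum_\gamma p_\gamma=1$, $|p_\gamma'|\le2p_\gamma$ and $|\gamma'|\le4^{-t}$. Hence
$$\operatorname{Lip}(\mathcal P^tf)\le2\|f\|_\infty+4^{-t}\operatorname{Lip}(f).$$

Write $\gamma=\beta\gamma_{n,n'}$ with $\beta\in\mathcal A^{t-1}$. Replace $f(\gamma x)$ by $f(\beta0)$, at a cost of $4^{1-t}\operatorname{Lip}(f)$, and put $v=f(\beta0)\rho(\beta)$. We have $p_\gamma(x)=p_\beta(\gamma_{n,n'}x)\,p_{\gamma_{n,n'}}(x)$. So for fixed $\beta$, each of $\gamma_{1,1},\gamma_{2,1},\gamma_{1,2}$ carries at least a fixed proportion of the weight.

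The elements $\gamma_{2,1}\gamma_{1,1}^{-1}$ and $\gamma_{1,2}\gamma_{1,1}^{-1}$ generate $\mathrm{SL}_2(\mathbb Z)$. Selberg's theorem [Sel] implies that in any unitary congruence representation without invariants, one of these generators moves a given vector by a fixed proportion of its length [Lub, Chapter 4]. By the parallelogram law, the weighted mean of the vectors $v\rho(\gamma_{n,n'})$ thus has length at most $(1-\delta)|v|$, for an absolute $\delta>0$. Therefore
$$\|\mathcal P^tf\|_\infty\le(1-\delta)\|f\|_\infty+4^{1-t}\operatorname{Lip}(f).$$

The two inequalities show that a fixed power of $\mathcal P$ contracts the norm $\|f\|_\infty+\frac\delta4\operatorname{Lip}(f)$ by the factor $1-\delta/2$. So $\mathcal L^tf$ decays exponentially on $[0,1]$ while staying bounded on $\Omega$. By the two constants theorem it decays exponentially on $|z-1|\le1$. One more application of $\mathcal L$ extends this to $\Omega$. ∎

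**Proposition 4.3.** *From a period polynomial $\phi$ of size $2^{\text{small}}$, we can compute short expansions of $F^+$ and $F^-$ in a small number of vector operations.*

*Proof.* For a bounded holomorphic scalar function $g$ on $\Omega$ put
$$\mu_\pm(g)=\int_0^1g(x)h(\pm x)\,dx,\qquad\nu_\pm(g)=\int_0^1g(x)\phi(\pm x)\,dx .$$
Here $h=h^++h^-$, and each summand is integrated along the semicircle from $0$ to $1$ on which it is defined. Shifting contours and using periodicity gives
$$h_m=\Pi_m\,\mu_+\big(e(-mz/N)\big).\tag{4.1}$$

Insert $h=\phi+h\|S$ into $\mu_\pm$ and substitute $x=1/t$. The semicircles become vertical half-lines. The functions $h^\pm$ are uniformly bounded on the ideal triangles with vertices $n,n+1,\infty$, and the remaining factor of the integrand is $O(|t|^{-k})$. By Cauchy's theorem we may replace the half-lines by chains of semicircles between consecutive integers. With $g_n(z)=(z+n)^{-k}g(1/(z+n))$ we obtain $\mu_\pm=\nu_\pm+K_\pm\mu_\mp$, where
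$$(K_+\mu)(g)=\sum_{n\ge1}\rho(T^nS)^{-1}\mu(g_n),\qquad(K_-\mu)(g)=\sum_{n\ge1}\rho(ST^n)\,\mu(g_n).$$

The operator $K=K_+K_-$ satisfies $(K^t\mu)(g)=\sum_{\gamma\in\mathcal A^t}\rho(\gamma)\mu(g|_k\gamma)$. Applying Lemma 4.2 to each row gives $\|K^t\|\ll D^2\theta^t$. Hence
$$\mu_+=\sum_{t\ge0}K^t(\nu_++K_+\nu_-).\tag{4.2}$$
The right side uses only the values of $g$ on $|z-\frac12|\le\frac12$. So (4.1) gives $|h_m|\le2^{\text{small}}e^{\pi|m|/N}$, and thus $\|F^\pm\|\le2^{\text{small}}$.

For $|m|<NJ$ the test functions in (4.1) have norm $e^{O(J)}$. So a small number $t_0$ of terms of (4.2) suffices. The functionals $\nu_\pm$ and $K_\pm\mu$ use only values on $|z-1|\le1$. Truncating the argument $g$ to its first $J_1$ Taylor terms at $1$ therefore changes $K_\pm$ by $O((2/3)^{J_1})$ in norm, and likewise $\nu_\pm$ relative to the size of $\phi$. These errors are amplified by at most $e^{O(t_0)}$, so a small $J_1$ suffices.

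A truncated functional is given by its $J_1$ values on the powers of $z-1$. The Taylor coefficients of $g_n$, for $g$ such a power, are integer combinations of the $(n+1)^{-s}$ with $k\le s\le k+2J_1$. So the truncated $K_\pm$ act through $\rho(S)^{\mp1}$ and the diagonal matrices $\sum_n\rho(T)^{\mp n}(n+1)^{-s}$. The entries of these matrices are given by polylogarithms at roots of unity, which can be evaluated in time polynomial in $s$ and the number of bits. Finally, (4.1) involves at most $2J$ indices $m$ in each coordinate. ∎

### 4.3 Computation of seeds

**Proposition 4.4.** *If the parameters of a seed have size $2^{\text{small}}$, a short expansion of it can be computed in $\lesssim N$ vector operations.*

*Proof.* We begin with $E_v$. Put $g=\gcd(c,N)$. Since $\varphi(c,d+c)=\rho(T)^{-1}\varphi(c,d)$, we have
$$\hat\varphi(c,n)=\frac Ng\,\Pi_{cn}\sum_{0\le d<g}e(nd/N)\,\varphi(c,d).$$
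For fixed $c\ge1$, each coordinate occurs for at most $J$ values of $n$ with $cn<NJ$. So the nonconstant terms of (1.4) cost $O\big(J\sum_{c<NJ}\gcd(c,N)\big)\lesssim N$ operations. The constant term is a combination of the $N$ vectors $\varphi(0,d)$, with scalars given by one Fourier transform.

For the cuspidal part, Lemma 1.3 and Proposition 4.3 give the forms $F^\pm$ attached to each $\phi_u$. By Proposition 2.1 and the bound $\ell\ll\log2N$, it suffices to solve the following problem in $\lesssim N$ operations: given a cusp form $F$, compute short expansions of $L_rF$ for all $r\in R$ at once. We may assume that $F$ has type $\rho$.

Write each index below $NJ$ as $mn$ with $m\mid N^\infty$ and $(n,N)=1$. Lemma 4.1 gives short expansions of all $T_nF$. Let $h^{(n)}$ be the function attached to the triple $(T_nF,0,0)$ of type $\rho_n$. We find its period polynomial by interpolation at $k-1$ fixed points near $i$. Then (1.5) gives the values $h^{(n)}(j/m)$, $0\le j<m$, in $O(m\log2m)$ operations. By (1.3), (2.2) and the periodicity of $h^{(n)}$,
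$$c(L_rF;mn)=c(L_rT_nF;m)=m^{k-2}\,\Pi_{mnr}\sum_{0\le j<m}e(-rj/N)\,h^{(n)}(j/m).\tag{4.3}$$

A given coordinate lies in $V_{mnr}$ only for $r$ in one class modulo $N/\gcd(m,N)$. So one Fourier transform of length $\gcd(m,N)$ in each coordinate evaluates (4.3) for all $r$. The pair $(m,n)$ thus costs $O(m\log2m)$ operations.

For each $m$ there are at most $NJ/m$ values of $n$. The number of $m<NJ$ dividing $N^\infty$ is at most $(NJ)^\epsilon\prod_{p\mid N}(1-p^{-\epsilon})^{-1}$, which is small. The total cost is therefore $\lesssim N$.

Formulas (1.4) and (4.3) also bound every coefficient of the seed by $2^{\text{small}}$ times a fixed power of its index. So its norm is at most $2^{\text{small}}$. ∎

### 4.4 Proof of Theorem A for integral weights

By Theorem 2.5, it remains to bound the cost of Algorithm 1.

*One embedding.* Step 1 needs the diagonals of boundedly many matrices $\rho(\gamma)$, which cost $O(D)$ vector operations. Step 2 costs $\lesssim DP$ by Proposition 3.2 and fast multiplication of power series. In step 3, Proposition 4.4 and Lemma 4.1 give the cost $\lesssim s_nB_nP$ for level $n$, which is $\lesssim DP$ by (2.4). The list has length $\lesssim D$, so step 4 is a convolution costing $\lesssim DP$.

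This gives $\lesssim\mathsf CDP$ bit operations. The multiplications by $\rho(S)$ come in a small number of rounds. For a dense matrix they can therefore be grouped into $\lesssim P$ products of $D\times D$ matrices.

*Other embeddings.* Let $\sigma$ be an automorphism of $\mathbb Q(\zeta_M)$ with $\sigma(\zeta_M)=\zeta_M^t$. The constructions of $e_n$, $\Pi_0$, $\phi_A$ and $h_\phi$ commute with $\sigma$, and so does (1.3). By (2.1), $\sigma$ turns $\tilde\Lambda_r$ for $\rho$ into $\tilde\Lambda_{rt}$ for $\rho^\sigma$. By (1.4), it turns $E_v$ into the Eisenstein series of type $(\rho^\sigma)_t$ attached to $\langle t\rangle\sigma(v)$. So the same procedures compute the conjugate of the output, at the same cost.

*Denominators.* The projection $2|G_N|e_n$ is an integer combination of matrices $\rho(\gamma)$. In Lemma 1.3, the projection for $k=2$ introduces the denominator $f(1)H^{O(\deg f)}$, whose logarithm is small. Solving for $w$ introduces at most $(k-1)!\,N^{k-1}$, since $1-\zeta$ divides $N$ for every $N$-th root of unity $\zeta\ne1$. By the remark following (1.5), formulas (1.3), (1.4) and (2.1) add a factor $O_k((NH)^{O(1)})$, independently of the index. So there is an explicit common denominator with small logarithm.

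*Exact coefficients.* Every $x\in\mathbb Z[\zeta_M]$ satisfies
$$x=\frac1M\sum_{j\bmod M}\operatorname{Tr}(x\zeta_M^{-j})\,\zeta_M^j .$$
We run the computation in all embeddings. One Fourier transform of length $M$ for each coefficient gives these traces with error less than $1/2$, and we round them to integers. ∎

## 5 Further cases

### 5.1 Half-integral weights

Let $k\ge5/2$ be half-integral. A congruence type is now a representation of $\mathrm{Mp}_2(\mathbb Z)$ whose twist by the multiplier of $\eta$ is a congruence type for $\mathrm{SL}_2(\mathbb Z)$. Write $M_j^\infty$ for the union of the spaces $M_j(\Gamma(N))$ over all $N$ divisible by $4$. The first lemma is close to Skoruppa's decomposition of spaces of theta series [Sko].

**Lemma 5.1.** *The space $\mathcal Y$ of all $g\in M_{1/2}^\infty$ with $g|\gamma=O(q^{1/48})$ for every $\gamma\in\mathrm{Mp}_2(\mathbb Z)$ has finite dimension.*

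*Proof.* By the theorem of Serre and Stark [SS], $M^\infty_{1/2}$ is the sum of the spaces $\Theta_m$ of series $\sum_{n\in\mathbb Z}\psi(n)q^{n^2/4m}$, where $\psi$ is an even function modulo $2m$. The group acts on $\psi$ by the Weil representation. We have $\Theta_m\subset\Theta_{mf^2}$, and different square classes of $m$ have disjoint nonzero exponents. So it suffices to consider an irreducible $\mathcal Z\subset\Theta_m$ without exponents in $(0,1/48)$, with $m$ minimal, and to show that $m\le48$.

Suppose that all $\psi$ in $\mathcal Z$ are supported on multiples of a prime $p\mid m$. Applying $S$ shows that they have period $2m/p$. The same holds for $\psi(n)e(n^2/4m)$, which forces $p^2\mid m$ and $\mathcal Z\subset\Theta_{m/p^2}$. This contradicts minimality.

Now $\mathcal Z$ is a tensor product over primes, and restriction to $p\nmid n$ is a polynomial in the $p$-part of $T$. Each of these restrictions is nonzero on $\mathcal Z$, so their product is nonzero. Thus $\psi(n)\ne0$ for some $\psi$ and some $n$ prime to $m$. Diagonal matrices modulo $4m$ multiply the argument of $\psi$ by units, up to a scalar factor. So we may take $n\in\{1,2\}$. Then $1/m\ge1/48$. ∎

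**Proposition 5.2.** *Let $W$ be the span of the $\mathrm{Mp}_2(\mathbb Z)$-translates of $\eta(\tau)$, $\eta(2\tau)$ and $\eta(2\tau)^2/\eta(\tau)$. Then $W\cdot M^\infty_{k-1/2}$ has finite codimension in $M_k^\infty$.*

*Proof.* Record orders of vanishing in units of $q^{1/48}$, as triples indexed by the three cusps of $X(2)$. The three forms have no zeros in the upper half plane, and their orders are $(2,2,2)$, $(4,1,1)$ and $(6,0,0)$. Let $M(\mathbf a)\subset M_k^\infty$ be the subspace of forms of order at least $\mathbf a$. Then $W\cdot M^\infty_{k-1/2}$ contains $M(\mathbf a)$ for these three triples.

At any sufficiently divisible level, the quotient of $M(\min(\mathbf a,\mathbf a'))$ by $M(\mathbf a)+M(\mathbf a')$ embeds into $H^1$ of the line bundle of forms of order at least $\max(\mathbf a,\mathbf a')$. By Serre duality, this $H^1$ is dual to a space of forms of weight $2-k$ with poles bounded by $\max(\mathbf a,\mathbf a')$.

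If the maximum is at most $(4,2,2)$, multiplication by $\eta(\tau)^{2k-4}\eta(2\tau)$ embeds the latter space into $\mathcal Y$. If it is $(6,1,1)$, multiplication by $\eta(\tau)^{2k-5}\eta(2\tau)^2$ does. In both cases the quotient has dimension at most $\dim\mathcal Y$, independently of the level.

Apply this to $(2,2,2)$ and $(4,1,1)$, then to $(2,1,1)$ and $(6,0,0)$, and finally to $(2,0,0)$ and its translate $(0,2,0)$. ∎

*Proof of Theorem A for half-integral weights.* Choose once and for all $W'=M_k(\Gamma(N_1))$ such that $M_k^\infty=W\cdot M_{k-1/2}^\infty+W'$. Tensoring with $\rho$ and taking invariants gives a surjection
$$M_{k-1/2}(W\otimes\rho)\oplus(W'\otimes\rho)^{\mathrm{SL}_2(\mathbb Z)}\longrightarrow M_k(\rho).$$
Fix bases of $W$ and $W'$ consisting of $T$-eigenvectors with cyclotomic integer coefficients. Then $W\otimes\rho$ and $W'\otimes\rho$ are congruence types for $\mathrm{SL}_2(\mathbb Z)$, whose parameters exceed those of $\rho$ by bounded factors.

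The integral case gives a basis of the first summand. Proposition 3.2 gives $O(D)$ vectors spanning the second. The expansions of the fixed basis elements follow from the first part of the proof of Lemma 4.1, which works in any weight and level. Fast multiplication of series then yields $O(D)$ forms that span $M_k(\rho)$. We finish with step 4 of Algorithm 1, using $b+1$ in place of $b$ in both randomized stages. ∎

### 5.2 Modular forms for $\Gamma_0(N)$

*Proof of Corollary B.* Let $V$ be the space of functions on $\mathrm{GL}_2(\mathbb Z/N)$ with $v\big(\left(\begin{smallmatrix}a&0\\c&d\end{smallmatrix}\right)g\big)=\bar\chi(a)v(g)$, and let $\rho$ be right translation. This is a monomial type of dimension $O(N^{1+\epsilon})$. Put $\operatorname{ev}(v)=v(1)$. Then $F\mapsto(\operatorname{ev}F)(N\tau)$ is an isomorphism from $S_k(\rho)$ onto $S_k(\Gamma_0(N),\chi)$. So precision $\lceil P/N\rceil$ suffices.

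Run Algorithm 1 for cusp forms only, drawing integer vectors in the monomial basis. On $V(n)$ replace the seed of type $\rho_u$ by
$$\sum_{r\in(\mathbb Z/n)^\times}y_r\,\rho(\delta_u)\rho(\delta_r)^{-1}\tilde\Lambda_r(h_{\phi_A}),\qquad y_r=\sum_{j\bmod n}z_j\,e(jr/n).$$
Here $\phi_A$ has type $\rho$, the $z_j$ are random integers, and units modulo $n$ are lifted to units modulo $N$.

The operators $\rho(\delta_r)^{-1}\tilde L_r$ on $S_k(V(n))$ commute and are diagonalizable. By Proposition 2.2 they have no common kernel, so a generic combination is invertible. The map $z\mapsto y$ is surjective over $\mathbb C$. Hence Corollary 2.3 and Theorem 2.5 remain valid for cusp forms, and the cost is unchanged.

The polynomial $\phi_A$ is defined over $\mathbb Q(\chi)$. We have $\operatorname{ev}\circ\rho(\delta_r)=\operatorname{ev}$ and $\operatorname{ev}\circ\langle a\rangle=\chi(a)\operatorname{ev}$. The index $r$ enters (2.1) only through factors $e(rt/n)$ with $t\in\mathbb Z$, and $\sum_ry_r\,e(rt/n)$ is an integer. So after applying $\operatorname{ev}$, the output has coefficients in $\mathbb Z[\chi]$. Its conjugates are the outputs for the conjugates of $\chi$ with the same random integers. Rounding therefore needs only $[\mathbb Q(\chi):\mathbb Q]$ numerical runs, each of cost $\lesssim N^2\lceil P/N\rceil$. ∎

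## 6 Comparisons with alternative algorithms

For a basis on $\Gamma_0(N)$ in fixed weight and precision $P\ge N$, the standard estimates are $O(N^{1+\epsilon}P^2)$ for modular symbols and $O(N^{3/2+\epsilon}P^{3/2})$ for the trace formula [B+], [MR, Section 5]. Corollary B replaces them by $(NP)^{1+\epsilon}$ for each embedding of $\mathbb Q(\chi)$. Mascot [Mas] and Molin [Mol] expand a given form in time quasi-linear in $P$, starting from a modular equation or from an expression in products of Eisenstein series. Our bounds include the construction of the forms and are uniform in the level.

For general congruence subgroups, Assaf [Ass] computes systems of Hecke eigenvalues by modular symbols. Baït and Page [BP] compute a basis of the cohomology of Shimura curves in quasi-linear time. In our setting the cohomology is the easy part (Lemma 1.3), and the work lies in passing from it to Fourier expansions.

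The algorithms of Cohen [Coh] and Williams [Wil] are restricted to induced Dirichlet characters and to Weil representations respectively. Theorem A covers both, as well as the general types of [MR]. For a monomial type with $D\asymp N$, the heuristic estimate of [MR] for the invariants is $N^{5+\epsilon}$ field operations. At the Sturm bound, Theorem A needs $N^{2+\epsilon}$ bit operations per embedding.

Our algorithm always returns modular forms, but their linear independence is guaranteed only with high probability. The basis is neither in echelon form nor a Hecke eigenbasis, and weights below $2$ are not covered. The result is asymptotic, and we have not implemented the algorithm.
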